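\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\be}{\mathbf{e}}

\title[Rationally Smooth Quiver Grassmannians]{Classification of Rationally Smooth Quiver Grassmannians for the Equioriented Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth and the rationally smooth quiver Grassmannians of nilpotent representations of an equioriented cycle: they are towers of Grassmann bundles over a point or a punctual Quot scheme, and are detected by two forbidden patterns. For every Dynkin quiver we prove that a quiver Grassmannian whose cohomology satisfies Poincar\'e duality is a smooth scheme.
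\end{abstract}

\maketitle

\section{Introduction}

The subrepresentations of fixed dimension vector in a quiver representation form a projective scheme, the quiver Grassmannian. For nilpotent representations of the equioriented cycle one obtains linear degenerations of flag varieties, approximations of degenerate affine flag varieties \cite{Pue}, and varieties of invariant subspaces of nilpotent operators. P\"utz and Reineke \cite{PR} resolve all of these by towers of Grassmann bundles, in order to compute equivariant Euler classes at their singular points. This leaves the question which of them are singular in the first place.

Homological conditions which suffice for smoothness are given in \cite{CR,CFR}, and flat linear degenerations of flag varieties are treated by Di Trani \cite{DT}. For Schubert varieties the question has a complete answer, in four parts. Rational smoothness is equivalent to palindromicity of the Poincar\'e polynomial and to regularity of the Bruhat graph, by Carrell and Peterson \cite{Car}. In types $A$, $D$, $E$ it implies smoothness, by Peterson \cite{CK}. In type $A$ it is a pattern avoidance property \cite{LS}, and the smooth varieties are towers of Grassmann bundles \cite{Rya,Wol}. The affine type $A$ versions are in \cite{BM,BC,RS}.

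We prove all four statements for quiver Grassmannians, which are in general not Schubert varieties and not even irreducible. The starting point is a theorem valid for any representation of any quiver: under Poincar\'e duality, the excess of the tangent dimension over the dimension is additive in direct sums. This gives the analogues of Peterson's theorem and of the palindromicity criterion for all Dynkin quivers, including types $D$ and $E$, where the usual torus action has fixed components of positive dimension. For the cycle it leads to a complete classification (Theorem~\ref{thm:main}). The only singularities compatible with Poincar\'e duality come from punctual Quot schemes, and each smooth variety is already a tower of the kind used in \cite{PR}. Our results concern whole quiver Grassmannians. We do not classify the smooth components of reducible ones, and we give no structure theorem in types $D$ and $E$.

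Section~\ref{sec:prelim} fixes notation and describes the moment graph. Section~\ref{sec:pd} contains the additivity theorem and its consequences for Dynkin quivers. In Section~\ref{sec:patterns} we translate Poincar\'e duality for the cycle into pattern avoidance. The classification is proved in Section~\ref{sec:class}, which ends with examples.

\section{Quiver Grassmannians and Moment Graphs}\label{sec:prelim}

We work over $\C$, and (co)homology has rational coefficients. Unless we speak of the scheme, $\Gr_\be(M)$ carries its reduced structure. The tangent space of the scheme at $U$ is $\Hom(U,M/U)$ \cite{CR}. We write $\hom=\dim\Hom$.

\subsection{Poincar\'e Duality}
\begin{defi}
A connected projective variety $X$ satisfies \textbf{Poincar\'e duality} if the socle of $H^\bullet(X)$, that is, the annihilator of $H^{>0}(X)$, is one-dimensional.
\end{defi}
Equivalently, the top cohomology group is one-dimensional and the cup product pairing into it is perfect. This holds if $X$ is rationally smooth. A \textbf{tower of Grassmann bundles} over $Y$ is a sequence $X_0\to\dots\to X_k=Y$ in which $X_i$ is a Grassmannian of a vector bundle on $X_{i+1}$.

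\begin{lem}\label{lem:pd}
Let $X$ satisfy Poincar\'e duality. Then $X$ is irreducible. If $X=Y\times Y'$, or if $X$ is a tower of Grassmann bundles over $Y$, then $Y$ satisfies Poincar\'e duality.
\end{lem}
\begin{proof}
In a component of dimension $k$ choose a smooth dense open subset $Z$ missing the other components. The image of $H^{2k}_c(Z)$ in $H^{2k}(X)$ lies in the socle. It pairs nontrivially with this component and trivially with all others. Hence there is only one component.

In both remaining cases $H^\bullet(X)$ is free over $H^\bullet(Y)$ by Leray--Hirsch. Multiplication by a lift of a top degree class of the fibre embeds the socle for $Y$ into the socle for $X$.
\end{proof}

\subsection{Representations of the Equioriented Cycle}
A nilpotent representation of the cycle $\Delta_n$, $n\geq1$, is a $\Z/n\Z$-graded space $M$ with a nilpotent operator $z$ of degree one. For integers $s\le t$ let $M[s,t]$ have basis $v_{s+1},\dots,v_t$, with $\deg v_i=i \bmod n$, $zv_i=v_{i+1}$ for $i<t$, and $zv_t=0$. Its subrepresentations are the $M[x,t]$ with $s\le x\le t$. We write
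\[ M=\bigoplus_{a\in B}M_a,\qquad M_a=M[s_a,t_a],\quad s_a<t_a, \]
and call the elements of $B$ \textbf{blocks}. The \textbf{length} of $a$ is $t_a-s_a$. Graded pieces are written $M^{(j)}$, and all congruences are modulo $n$.

Fix a nonempty $X=\Gr_\be(M)$. Let $\Omega$ be the set of tuples $x=(x_a)$ with $s_a\le x_a\le t_a$ such that $\bigoplus_a U_a$ lies in $X$, where $U_a=M[x_a,t_a]$. Put $V_a=M_a/U_a$. Two tuples give the same dimension vector if and only if they have the same sum and the same multiset of residues.

Each block $a$ gives \textbf{rows} $\alpha=(a,k)$, $k\in\Z$. The row $\alpha$ has the interval $I_\alpha=[s_\alpha,t_\alpha]=[s_a+kn,t_a+kn]$ and, for $x\in\Omega$, the \textbf{position} $x_\alpha=x_a+kn$. It \textbf{starts} at $s_\alpha$ and \textbf{ends} at $t_\alpha$. We write $\alpha+ln$ for $(a,k+l)$. Rows $\alpha,\beta,\delta,\delta'$ will belong to blocks $a,b,d,d'$.

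\begin{defi}
A \textbf{swap} at $x\in\Omega$ is a pair of rows $\alpha,\beta$ of different blocks, up to simultaneous translation, such that $x_\alpha\ne x_\beta$ and both positions lie in $I_\alpha\cap I_\beta$. Exchanging these positions, and those of all translates, gives another element of $\Omega$. The \textbf{moment graph} has the vertex set $\Omega$ and the swaps as edges.
\end{defi}

Counting images of homomorphisms gives, for a row $\alpha$ of $a$,
\begin{equation}\label{eq:hom}
\hom(U_a,V_b)=\#\{\text{rows }\beta\text{ of }b : s_\beta\le x_\alpha<x_\beta\le t_\alpha\}.
\end{equation}
Hence the degree of the vertex $x$ is $\sum_{a\ne b}\hom(U_a,V_b)$. Passing to the dual representation and to annihilators changes the signs of all intervals and positions. We refer to this symmetry as \textbf{reflection}.

The torus $T=\C^*\times(\C^*)^B$ multiplies $v_i\in M_a$ by $\lambda_0^i\lambda_a$ and acts on $X$. We use the following facts, proved in \cite{Pue} and \cite[Theorems 5.7, 6.6, 6.15]{LP}. The set of fixed points is $\Omega$. The closures of the one-dimensional orbits are the edges of the moment graph. For a suitable generic cocharacter the attracting sets form a cellular decomposition of $X$, and the dimension of each cell is the number of edges which it contains.

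\begin{lem}\label{lem:conn}
The moment graph is connected, and hence so is $X$.
\end{lem}
\begin{proof}
Order the rows by $t_\alpha+\varepsilon_a$, for small distinct $\varepsilon_a$. A swap with $\alpha\prec\beta$ and $x_\alpha>x_\beta$ decreases $\sum_a(x_a-t_a-\varepsilon_a)^2$. So it suffices to show that only one vertex $x$ has no such swap.

Let $\mu_j$ be the number of rows at position $j$, and put $A_j=\{\alpha: s_\alpha\le j\le x_\alpha\}$. The numbers $\mu_j$ and $|A_j|=\mu_j+\dim M^{(j+1)}-e_{j+1}$ depend only on $M$ and $\be$. By the assumption on $x$, the rows at position $j$ are the $\mu_j$ smallest elements of $A_j$. For a fixed row $\gamma$, the numbers $q_j=\#\{\alpha\in A_j:\alpha\preceq\gamma\}$ therefore satisfy
\[ q_{j+1}=\max(q_j-\mu_j,0)+\#\{\alpha\preceq\gamma: s_\alpha=j+1\}, \]
and $q_j=|A_j|$ for $j\ll0$. This determines all $A_j$, and hence $x$.
\end{proof}

\begin{defi}
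The pair $(M,\be)$ is \textbf{tight} if for every block $a$ both $s_a$ and $t_a$ occur as values of $x_a$ on $\Omega$.
\end{defi}

\begin{lem}\label{lem:tight}
The variety $X$ is isomorphic to $\Gr_{\be'}(M')$ for a tight pair in which $M'$ is a subquotient of $M$.
\end{lem}
\begin{proof}
Let $s_a'$ and $t_a'$ be the extreme values of $x_a$. For $U\in X$, the projection of $U$ to $M_a$ and the intersection $U\cap M_a$ are the $a$-components of the two limits of $U$ under scaling of $M_a$. Further degeneration to a $T$-fixed point does not change these components. Therefore $\bigoplus M[t_a',t_a]\subseteq U\subseteq\bigoplus M[s_a',t_a]$. Take $M'=\bigoplus M[s_a',t_a']$ and discard the zero summands.
\end{proof}

\subsection{Punctual Quot Schemes}
For $r,K\ge2$ put
\[ \mathcal Q_{r,K}=\Gr_K\big((\C[z]/z^K)^r\big), \]
a quiver Grassmannian of $\Delta_1$. It parametrizes the lattices of colength $K$ in $\C[[z]]^r$, so it is the Schubert variety for $K\omega_1$ in the affine Grassmannian of $\mathrm{GL}_r$. It is rationally smooth, because the weights of $\mathrm{Sym}^K\C^r$ have multiplicity one \cite{Lus}. It is singular, because its smooth locus is the open orbit \cite{EM}. These are the spiral varieties of \cite{BM}.

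\section{Poincar\'e Duality and Tangent Spaces}\label{sec:pd}

In this section the quiver and its representations are arbitrary.

\subsection{Additivity}
Let $M=M_1\oplus M_2$, and let $\C^*$ act by scaling $M_2$. The fixed points in $\Gr_\be(M)$ are the sums $P=U_1\oplus U_2$ with $U_i\subseteq M_i$. Put $V_i=M_i/U_i$ and
\[ h_+(P)=\hom(U_1,V_2),\qquad h_-(P)=\hom(U_2,V_1). \]
The two limits of a point $U$ are
\[ p_+(U)=\pr_1U\oplus(U\cap M_2),\qquad p_-(U)=(U\cap M_1)\oplus\pr_2U . \]
These maps are morphisms on the loci where $\dim(U\cap M_2)$, respectively $\dim\pr_2U$, is constant. By taking graphs, their fibres over $P$ are the vector spaces $\Hom(U_1,V_2)$ and $\Hom(U_2,V_1)$. Over a subvariety on which $h_\pm$ is constant, $p_\pm$ is a vector bundle.

\begin{thm}\label{thm:add}
Let $X$ be a connected component of $\Gr_\be(M)$ satisfying Poincar\'e duality, and let $F$ be a connected component of $X^{\C^*}$. Then $F$ satisfies Poincar\'e duality, the functions $h_+$ and $h_-$ are constant on $F$, and
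\[ \dim X=\dim F+h_++h_- . \]
\end{thm}

The first assertion is classical, see \cite{CS,Bri00}. We include the argument because the rest of the proof uses it.

\begin{proof}
Put $D=\dim X$ and $H^\bullet_{\C^*}(\mathrm{pt})=\Q[u]$. Cap product with $[X]$ is an isomorphism $H^i_{\C^*}(X)\to H_{2D-i}^{\C^*}(X)$ onto equivariant Borel--Moore homology. This follows from the nonequivariant statement by the Gysin sequences and the five lemma. After inverting $u$, the localization theorem writes the class of each closed stable subvariety $Z$ as a sum of components $[Z]_{F'}\in H_\bullet(F')[u^{\pm1}]$ over the fixed components $F'$. We have $[Z]_{F'}=0$ if $Z$ misses $F'$.

It follows that cap product with $[X]_F$ is bijective on $H^\bullet(F)[u^{\pm1}]$. Setting $u=1$, we get a linear form $\varphi$ on $H^\bullet(F)$ such that $(f,g)\mapsto\varphi(fg)$ is nondegenerate. Then $\varphi$ is injective on the socle. So $F$ satisfies Poincar\'e duality, and it is irreducible by Lemma~\ref{lem:pd}.

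Let $h_\pm^0$ be the generic, and hence minimal, values of $h_\pm$ on $F$. Let $F^\circ$ be the smooth open subset of $F$ on which both are attained. For any $P\in F$ define
\[ A=\overline{p_+^{-1}(F^\circ)},\qquad R=\overline{p_-^{-1}(P)} . \]
These have dimensions $\dim F+h_+^0$ and $h_-(P)$. Let $m$ be the value of $\dim U_2$ on $F$. By semicontinuity, $\dim(U\cap M_2)\ge m$ on $A$ and $\dim\pr_2U\le m$ on $R$. The fibre $p_-^{-1}(P)$ is closed in the locus $\dim\pr_2U=m$. Hence $R\cap F=\{P\}$, and every other fixed component which meets $R$ has $\dim U_2<m$ and misses $A$.

Choose $f\in H_{\C^*}^{2(D-\dim A)}(X)$ with $f\cap[X]=[A]$. The class $f$ restricts to zero on the fixed components missing $A$. Near $F^\circ$ the variety $A$ is a vector bundle of rank $h^0_+$ with all weights equal to one. So the coefficient of $[F]$ in $f|_F\cap[X]_F=[A]_F$ is $\pm u^{-h_+^0}$. This coefficient is a multiple of $f|_P$, whence $f|_P\neq0$. Since $R$ is a vector space near $P$, localization gives
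\[ \int_X f\cap[R]=\pm f|_P\cdot u^{-h_-(P)}\ne0 . \]
The left hand side is a polynomial in $u$, homogeneous of degree $D-\dim A-\dim R$. Therefore
\begin{equation}\label{eq:ineq}
D\ge\dim F+h_+^0+h_-(P)\qquad\text{for all }P\in F .
\end{equation}

On the other hand, at a point of $F^\circ$ the nonzero weight spaces in the cotangent space of $X$ have total dimension at most $h_+^0+h_-^0$. Lift a basis of weight vectors to homogeneous functions on a stable affine neighbourhood. The group acts trivially on the cotangent space of their zero scheme, hence trivially on this scheme near the point. So these functions cut out $F$ locally as a set. As $X$ is irreducible, Krull's theorem gives $D\le\dim F+h_+^0+h_-^0$.

Comparing with \eqref{eq:ineq}, we see that $h_-$ is constant and that equality holds. Exchanging $M_1$ and $M_2$ shows that $h_+$ is constant.
\end{proof}

\begin{cor}\label{cor:add}
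Let $X$ be as in Theorem~\ref{thm:add} and $M=\bigoplus M_a$. For a point $U=\bigoplus U_a$ of $X$ with $U_a\subseteq M_a$, let $X_a$ be the connected component through $U_a$ in the quiver Grassmannian of $M_a$. Then
\[ \hom(U,M/U)-\dim X=\sum_a\big(\hom(U_a,M_a/U_a)-\dim X_a\big). \]
If the quiver Grassmannians of all $M_a$ are smooth schemes, then the scheme $\Gr_\be(M)$ is smooth along $X$.
\end{cor}
\begin{proof}
The component $F$ in Theorem~\ref{thm:add} is a product of components of quiver Grassmannians of $M_1$ and $M_2$. Both factors satisfy Poincar\'e duality, so the formula follows by induction. Under the last hypothesis it shows that the scheme is smooth at all points of $X$ fixed by the torus scaling the summands. The singular locus is projective and stable under this torus, so it is empty.
\end{proof}

\subsection{Dynkin Quivers}
We call $X$ \textbf{palindromic} if $b_i(X)=b_{2\dim X-i}(X)$ for all $i$.

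\begin{lem}\label{lem:palin}
An irreducible palindromic projective variety $X$ with a cellular decomposition satisfies Poincar\'e duality.
\end{lem}
\begin{proof}
The cohomology is pure, with all classes of type $(p,p)$. Hence it embeds into intersection cohomology, compatibly with an ample class $L$ and with the pairings \cite[Theorem 2.1]{BE}. Intersection cohomology satisfies the hard Lefschetz theorem and the Hodge--Riemann relations \cite{dCM}.

So $L^k:H^{D-k}(X)\to H^{D+k}(X)$ is injective, where $D=\dim X$, and it is bijective by palindromicity. Thus $H^\bullet(X)$ has a Lefschetz decomposition whose primitive classes are primitive in intersection cohomology. The Hodge--Riemann forms are definite on them, so the pairing is perfect.
\end{proof}

\begin{thm}\label{thm:ADE}
Let $M$ be any representation of a Dynkin quiver, and let $X$ be a connected component of $\Gr_\be(M)$. The following are equivalent:
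\begin{itemize}
\item[(i)] The scheme $\Gr_\be(M)$ is smooth along $X$.
\item[(ii)] $X$ is rationally smooth.
\item[(iii)] $X$ satisfies Poincar\'e duality.
\item[(iv)] $X$ is irreducible and palindromic.
\end{itemize}
Conditions {\rm(i)--(iii)} are equivalent for every acyclic quiver, provided that each indecomposable summand of $M$ is rigid.
\end{thm}
\begin{proof}
We have (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv), using Lemma~\ref{lem:pd}. Rigid representations have smooth quiver Grassmannians \cite{CR}, so Corollary~\ref{cor:add} gives (iii)$\Rightarrow$(i). For a Dynkin quiver all indecomposables are rigid, and $X$ has a cellular decomposition \cite{CEFR}. Lemma~\ref{lem:palin} then gives (iv)$\Rightarrow$(iii).
\end{proof}

\section{Forbidden Patterns for the Cycle}\label{sec:patterns}

We return to nilpotent representations of $\Delta_n$. For $x\in\Omega$ and blocks $a\ne b$, let $\Omega_{ab}(x)$ consist of the vertices which agree with $x$ outside $\{a,b\}$. It spans the moment graph of a quiver Grassmannian of $M_a\oplus M_b$. If $x_a\equiv x_b$, this graph is complete. Otherwise its vertices, ordered by the position of $a$, alternate between two residues, and the graph is complete bipartite with these two classes as its parts.

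\begin{defi}
The pair $(M,\be)$ is \textbf{pattern avoiding} if the following conditions hold for all $x\in\Omega$.
\begin{itemize}
\item[(P2)] If $x_a\not\equiv x_b$, then $|\Omega_{ab}(x)|$ is even or equal to $1$.
\item[(P3)] Let $\alpha,\beta$ be a swap at $x$, and let $\gamma$ be a row of a third block. If $I_\gamma$ contains exactly one of $x_\alpha,x_\beta$, then $x_\gamma$ lies in both or in neither of $I_\alpha,I_\beta$.
\end{itemize}
\end{defi}
Condition (P2) says that all graphs $\Omega_{ab}(x)$ are regular.

\begin{prop}\label{prop:patterns}
The following are equivalent: $X$ satisfies Poincar\'e duality; $(M,\be)$ is pattern avoiding; the moment graph is regular.
\end{prop}
\begin{proof}
Consider a swap with $x_\alpha=p<q=x_\beta$ and a third block $c$. Write $[\,\cdot\,]$ for the truth value of a statement. By \eqref{eq:hom}, performing the swap changes $\hom(U_c,V_a\oplus V_b)$ and $\hom(U_a\oplus U_b,V_c)$ by
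\[ \sum_\gamma\big([s_\beta\le x_\gamma]-[s_\alpha\le x_\gamma]\big)[p\le t_\gamma<q]
\quad\text{and}\quad
\sum_\gamma\big([x_\gamma\le t_\alpha]-[x_\gamma\le t_\beta]\big)[p<s_\gamma\le q], \]
where $\gamma$ runs over the rows of $c$. Within each sum all nonzero terms have the same sign. They correspond exactly to the violations of (P3). So (P3) holds if and only if both dimensions are always unchanged.

Suppose that $X$ satisfies Poincar\'e duality. The quiver Grassmannians of the blocks are points, so by Corollary~\ref{cor:add} every vertex has degree $\dim X$. By Theorem~\ref{thm:add} and Lemma~\ref{lem:pd} the same reasoning applies to $M_a\oplus M_b$, which gives (P2). Now apply Theorem~\ref{thm:add} to $M_c$ and the sum of the other blocks. The two ends of the swap lie in the same fixed component, so we obtain (P3).

If (P2) and (P3) hold, then no swap changes the degree. The graph is regular by Lemma~\ref{lem:conn}.

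Finally let the graph be regular of degree $D$. We adapt the argument of \cite{Car,Bri00}. The cocharacter orients the graph acyclically, and each edge lies in exactly one cell. Hence $\dim X=D$, and the dimensions of the cells add up to $D|\Omega|/2$. Let $X_0$ be the closure of a cell of dimension $D$.

Every $x\in\Omega$ is attractive: the cocharacter giving $v_i\in M_a$ the weight $2(i-x_a)-1$ is positive on the subrepresentation and negative on the quotient. Through each of its fixed points, $X_0$ contains at least $D$ invariant curves \cite[Section 1.4]{Bri99}. By connectedness it contains all of $\Omega$. Its equivariant multiplicities $m_x$ are nonzero, because the fixed points are attractive \cite[Theorem 4.2]{Bri97}.

The module $H_T^\bullet(X)$ is free over $H_T^\bullet(\mathrm{pt})$, with a basis $(\theta_i)$ whose degrees are twice the dimensions of the cells. By localization, the matrix $\Theta=(\theta_i|_x)$ has nonzero determinant, and
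\[ \Big(\int_{X_0}\theta_i\theta_j\Big)_{i,j}=\Theta\cdot\mathrm{diag}(m_x)\cdot\Theta^t . \]
The determinant of this matrix is a nonzero homogeneous polynomial of degree $2\cdot D|\Omega|/2-D|\Omega|=0$. Specializing the equivariant parameters to zero shows that the pairing on $H^\bullet(X)$ is perfect.
\end{proof}

\section{The Classification}\label{sec:class}

We can now formulate the main theorem. Its proof follows Propositions~\ref{prop:bundle} and~\ref{prop:split}.

\begin{thm}\label{thm:main}
Let $M$ be a nilpotent representation of $\Delta_n$, and let $X=\Gr_\be(M)$ be nonempty. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ is rationally smooth.
\item[(ii)] $X$ satisfies Poincar\'e duality.
\item[(iii)] $X$ is irreducible and palindromic.
\item[(iv)] The moment graph is regular.
\item[(v)] $(M,\be)$ is pattern avoiding.
\item[(vi)] $X$ is a tower of Grassmann bundles over a point or over some $\mathcal Q_{r,K}$.
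\end{itemize}
The variety $X$ is smooth if and only if it is a tower of Grassmann bundles over a point. If all blocks have length less than $2n$, in particular in equioriented type $A$, then {\rm(i)--(vi)} are equivalent to smoothness of the scheme $\Gr_\be(M)$.
\end{thm}

\subsection{Arrows of Constant Rank}
For $U\in X$ define
\[ k_j(U)=\dim\big(U^{(j)}\cap\ker z\big),\qquad \ell_j(U)=\dim M^{(j+1)}/\big(U^{(j+1)}+zM^{(j)}\big). \]
At $x\in\Omega$ these numbers are $\#\{\alpha: x_\alpha<t_\alpha=j\}$ and $\#\{\alpha: j=s_\alpha<x_\alpha\}$. Reflection exchanges $k_0$ and $\ell_0$. We call $j$ \textbf{critical} if neither $k_j$ nor $\ell_j$ is constant on $\Omega$.

The next construction is a variant of the first step in the tower of \cite{PR}.

\begin{prop}\label{prop:bundle}
If no $j$ is critical, then $X$ is a tower of Grassmann bundles over a quiver Grassmannian of $zM$.
\end{prop}
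\begin{proof}
We first show that every value of $k_j$ on $X$ is attained on $\Omega$. The cocharacter giving $v_i\in M_a$ the weight $t_a-i$ has $\ker z$ as its lowest weight space. So one of the two limits of $U$ has the same $k_j$ as $U$. Further degeneration to a $T$-fixed point preserves the dimensions of the graded weight spaces, and hence $k_j$. The same argument applies to $\ell_j$, with the weights $i-s_a-1$.

Put $W^{(j+1)}=zU^{(j)}$ if $k_j$ is constant, and $W^{(j+1)}=U^{(j+1)}\cap zM$ otherwise. Then $W$ is a subrepresentation of $zM$ of constant dimension vector $\be'$. As $X$ is reduced, $U\mapsto W$ is a morphism. Consider
\[ Y=\big\{(U,W): W\in\Gr_{\be'}(zM),\ W^{(j)}\subseteq U^{(j)}\subseteq z^{-1}W^{(j+1)},\ \dim U^{(j)}=e_j\big\}, \]
where preimages are taken in $M^{(j)}$. Since $W\subseteq zM$, these preimages form vector bundles. Thus $Y$ is a fibre product of Grassmann bundles over $\Gr_{\be'}(zM)$.

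For $(U,W)\in Y$ we have $U\in X$ and $zU^{(j)}\subseteq W^{(j+1)}\subseteq U^{(j+1)}\cap zM$. By dimension, $W$ is the subrepresentation attached to $U$ above. So $Y\cong X$.
\end{proof}

\subsection{Moving Rows}
In this and the next subsection, $(M,\be)$ is tight and $X$ satisfies Poincar\'e duality. In particular (P2) and (P3) hold. A row $\gamma$ which forms a swap with $\alpha$ is a \textbf{lower partner} of $\alpha$ if $x_\gamma<x_\alpha$, and an \textbf{upper partner} otherwise.

\begin{lem}\label{lem:moves}
\begin{itemize}
\item[(a)] If $x_\alpha>s_\alpha$, then $\alpha$ has a lower partner at $x$. If $x_\alpha<t_\alpha$, then it has an upper partner.
\item[(b)] For blocks $a\ne b$ there is $x\in\Omega$ with $x_a=t_a$ and $x_b=s_b$.
\item[(c)] For every row $\alpha$ there are $x\in\Omega$ and a swap $\alpha,\alpha'$ at $x$ with $x_\alpha=s_\alpha$ and $x_{\alpha'}=t_\alpha$. In particular $I_{\alpha'}\supseteq I_\alpha$.
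\end{itemize}
\end{lem}
\begin{proof}
(a) Apply Theorem~\ref{thm:add} with $M_1=M_a$, and let $F$ contain $x$. If there is no lower partner, then $h_-=0$ by \eqref{eq:hom}. So $p_+^{-1}(F)$ is dense in $X$, and the projection of every $U\in X$ to $M_a$ has dimension at most $t_a-x_a$. Tightness gives $x_a=s_a$. The other statement follows by reflection.

(b) Start with $x_a=t_a$ and lower $b$ repeatedly by (a). A lower partner moves up, so it never belongs to $a$.

(c) Put $p=s_\alpha$. Among all $x$ with $x_\alpha=p$ and all upper partners $\beta$ of $\alpha$, choose one with $q=x_\beta$ maximal. Suppose that $q<t_\alpha$. After the swap, $\alpha$ has an upper partner $\gamma$, at a position $w>q$.

Let $\gamma$ belong to a third block. Then (P3) gives $p\in I_\gamma$ or $w\in I_\beta$. In the first case $\gamma$ is an upper partner of $\alpha$ at $x$. In the second case we swap $\beta$ and $\gamma$ at $x$, and $\beta$ becomes an upper partner at position $w$. Both contradict maximality.

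Let $\gamma$ belong to $b$. Then $x$ is the first vertex of $\Omega_{ab}(x)$, and at the last one $\alpha$ has position at least $w$. By (P2) these two vertices are adjacent. This again contradicts maximality.
\end{proof}

\begin{lem}\label{lem:short}
If a row of length less than $n$ ends at $0$, then $\ell_0$ is constant on $\Omega$. If such a row starts at $0$, then $k_0$ is constant on $\Omega$.
\end{lem}
\begin{proof}
By reflection it suffices to prove the first statement. Let $\delta$ be the given row, and suppose that $\ell_0$ is not constant. By Lemma~\ref{lem:conn} some swap changes $\ell_0$. So there are $x\in\Omega$ and a swap $\alpha,\beta$ at $x$ with
\[ s_\alpha<0=s_\beta=x_\beta<x_\alpha=:q. \]
The blocks $a,b$ differ from $d$, because $\delta$ has length less than $n$. Choose these data with $x_\delta$ maximal.

We claim that $x_\delta=0$. Otherwise swap $\delta$ with an upper partner $\gamma$. The rows of $b$ sit where they start and cannot move down, so $\gamma$ is not one of them. If $\gamma=\alpha-kn$, then $k\ge1$, and $\alpha$ moves to $x_\delta+kn$, which lies strictly between $0$ and $q$. In every case $\alpha,\beta$ remains a swap of the required kind. This contradicts maximality.

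Now swap $\alpha$ and $\beta$, so that $\alpha$ and $\delta$ are at $0$ and $\beta$ is at $q$. Then $\delta$ has a lower partner $\gamma$ at a position $w\ge s_\alpha$. To see this, take a lower partner $\eta$ of $\alpha$. It does not belong to $d$, since it has negative position and $0\in I_\eta$. If $x_\eta\ge s_\delta$, take $\gamma=\eta$. Otherwise any lower partner of $\delta$ will do. As $-n<w<0$, the row $\gamma$ does not belong to $a$.

Suppose that $\gamma$ does not belong to $b$, and swap it with $\delta$. Then $I_\delta$ contains $x_\alpha$ but not $x_\beta$, while $x_\delta=w\in I_\alpha\setminus I_\beta$. This violates (P3).

So $\gamma=\beta-kn$ with $k\ge1$ and $w=q-kn$. If $t_\alpha\ge kn$, then swapping $\gamma$ and $\delta$ moves $\beta$ to $kn$, and we get the same violation. If $t_\alpha<kn$, consider the swap $\gamma,\delta$ and the row $\alpha-kn$. Its interval contains $w$ but not $0$. Its position $-kn=s_\gamma$ lies in $I_\gamma\setminus I_\delta$. This violates (P3) as well.
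\end{proof}

\subsection{Critical Arrows}
\begin{prop}\label{prop:split}
If some $j$ is critical, then $X\cong\mathcal Q_{r,K}\times X'$. Here $X'$ is a quiver Grassmannian of a direct summand of $M$ all of whose blocks have length less than $n$.
\end{prop}
\begin{proof}
We may assume that $j=0$. Some row ends at $0$ and some row starts at $0$. By Lemma~\ref{lem:short} all such rows have length at least $n$. Let $\delta$ be a longest one. After reflection we may assume that it ends at $0$.

\emph{Step 1: $s_\delta\equiv0$.} Otherwise $s_\delta=\rho-mn$ with $-n<\rho<0$ and $m\ge1$. Let $\beta$ start at $0$, so that $n\le t_\beta\le-s_\delta<(m+1)n$. By Lemma~\ref{lem:moves}(c) choose $x$ with $\delta$ at $s_\delta$ and a row $\delta'$ at $0$, where $I_{\delta'}\supseteq I_\delta$. Neither $d$ nor $d'$ has a row starting at $0$: such a row would have exactly the length of $\delta$, which forces $s_\delta\equiv0$. So $b\ne d,d'$.

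Within $\Omega_{dd'}(x)$ we can move $\delta$ to any position in $I_\delta$ congruent to $0$ or $\rho$. Put $q=x_\beta$. There are three cases.
\begin{itemize}
\item If $q=0$, move $\delta$ to $s_\delta+n$. In the resulting $\Omega_{bd}$ the positions of $\beta$ are $0,\rho+n,n$. This violates (P2).
\item If $0<q\le mn$, move $\delta$ to $0$. It forms a swap with $\delta'+mn$, which is at $\rho$. The interval $I_\beta$ contains $0$ but not $\rho$, and $q\in I_{\delta'+mn}\setminus I_\delta$. This violates (P3).
\item If $q>mn$, then $q\not\equiv0$. Move $\delta$ to $-n$. In the resulting $\Omega_{bd}$ the positions of $\beta$ are $q-n,mn,q$. This violates (P2).
\end{itemize}
Thus $I_\delta=[-Kn,0]$ for some $K\ge1$.

\emph{Step 2: the longest blocks.} Let $c\ne d$ have length at least $Kn$. By Lemma~\ref{lem:moves}(b) there is $x$ with $x_d=t_d$ and $x_c=s_c$. If $s_c\not\equiv0$, then $|\Omega_{cd}(x)|=2K+1$, against (P2). So $c$ has a row starting at $0$, and its length is $Kn$ by the choice of $\delta$.

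Hence all blocks have length at most $Kn$, and those of length $Kn$ have a row with interval $[0,Kn]$. By Lemma~\ref{lem:moves}(c) there is a second such block $d'$. Fix $x$ with $x_d=t_d$ and $x_{d'}=s_{d'}$.

\emph{Step 3: $K\ge2$.} Suppose that $K=1$. As $k_0$ is not constant, $zM^{(0)}\ne0$. So there is a row $\gamma$ with $s_\gamma<0<t_\gamma$. By Step 2 its length is less than $n$. Let $\delta'$ be the row of $d'$ with interval $[0,n]$. Both $\delta$ and $\delta'$ are at position $0$.

If $x_\gamma=0$, swap $\gamma$ with a lower partner. This partner has position not congruent to $0$, so it does not belong to $d$ or $d'$. After a reflection, if necessary, we may therefore assume that $q=x_\gamma>0$.

Swap $\gamma$ and $\delta'$. Then $\gamma$ is at $0$ and has a lower partner $\eta$, at a position $w$ with $s_\gamma\le w<0$. The row $\eta$ does not belong to $d$, as $w\not\equiv0$. It does not belong to $d'$, as $q-n<s_\gamma$. Swap $\eta$ with $\delta$. Now $I_\delta$ contains $x_\gamma=0$ but not $x_{\delta'}=q$, and $x_\delta=w\in I_\gamma\setminus I_{\delta'}$. This violates (P3).

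\emph{Step 4: the splitting.} At $x$, the row of $d$ with interval $[0,Kn]$ is at $Kn$, and the row of $d'$ with interval $[n,(K+1)n]$ is at $n$. They form a swap. By (P3) and reflection, every row $\gamma$ of a third block satisfies
\begin{equation}\label{eq:star}
0\le x_\gamma<n\ \Rightarrow\ t_\gamma\notin[n,Kn),\qquad 0<x_\gamma\le n\ \Rightarrow\ s_\gamma\notin(n-Kn,0].
\end{equation}
We claim that $0<x_\gamma<n$ implies $0<s_\gamma$ and $t_\gamma<n$. If both conclusions fail, then \eqref{eq:star} gives $\gamma$ length at least $(2K-1)n>Kn$, which is impossible. If one fails, we may assume by reflection that $s_\gamma>0$ and $t_\gamma\ge Kn$. Move $\delta$ to $-(K-1)n$ within $\Omega_{dd'}(x)$. Varying only $\delta$ and $\gamma$, the possible positions of $\gamma$ are then $x_\gamma,n,x_\gamma+n$. This violates (P2) and proves the claim.

Let $B_1$ be the set of blocks with $x_a\equiv0$. By the claim, the intervals of the other blocks contain no multiple of $n$. So these blocks have length less than $n$, and none of them forms a swap at $x$ with a block in $B_1$. For the corresponding decomposition of $M$ we have $h_+=h_-=0$ at $x$. By Theorem~\ref{thm:add} and irreducibility, $X$ equals the fixed component through $x$. Thus $X=X_1\times X'$, where $X_1$ is a quiver Grassmannian of $\bigoplus_{a\in B_1}M_a$.

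\emph{Step 5: the factor $X_1$.} The blocks in $B_1$ have positions congruent to $0$ at every vertex. By tightness their endpoints are congruent to $0$. By \eqref{eq:star}, each of them has length $Kn$ and is, at $x$, at one end of its interval.

Suppose that two blocks in $B_1\setminus\{d,d'\}$ are at opposite ends. Move $\delta$ to $-n$ within $\Omega_{dd'}(x)$. Then \eqref{eq:star}, applied with those two blocks in place of $d,d'$, fails for $d$. So all blocks in $B_1$ except one are at the same end.

Put $r=|B_1|$. Then $X_1$ parametrizes subrepresentations of $M[0,Kn]^r$ of dimension or codimension vector $(K,\dots,K)$. All arrows but one are isomorphisms in this representation. Hence $X_1$ is the variety of submodules of dimension or codimension $K$ in $(\C[z]/z^K)^r$. By self-duality of this module, $X_1\cong\mathcal Q_{r,K}$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
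Conditions (ii), (iv) and (v) are equivalent by Proposition~\ref{prop:patterns}. Conditions (ii) and (iii) are equivalent by Lemmas~\ref{lem:pd} and~\ref{lem:palin}. Since $\mathcal Q_{r,K}$ is rationally smooth, (vi) implies (i). Condition (i) implies (ii) by Lemma~\ref{lem:conn}.

A block of length less than $2n$ has $\Hom(U_a,V_a)=0$ for all subrepresentations, by \eqref{eq:hom}. Its quiver Grassmannians are therefore reduced points. So the last assertion of the theorem follows from Corollary~\ref{cor:add}.

We prove (ii)$\Rightarrow$(vi) by induction on $\dim M$. By Lemma~\ref{lem:tight} we may assume that $(M,\be)$ is tight, and that $M\ne0$. If no $j$ is critical, then $X$ is a tower of Grassmann bundles over a quiver Grassmannian of $zM$. The base satisfies Poincar\'e duality by Lemma~\ref{lem:pd}, and the induction hypothesis applies to it.

Otherwise $X\cong\mathcal Q_{r,K}\times X'$ by Proposition~\ref{prop:split}. The factor $X'$ satisfies Poincar\'e duality, so it is smooth by the previous paragraph on short blocks and satisfies (vi) by induction. A tower over the singular variety $\mathcal Q_{r',K'}$ is singular. Hence $X'$ is a tower over a point, and $X$ is a tower over $\mathcal Q_{r,K}$. The same observation proves the criterion for smoothness of $X$.
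\end{proof}

\subsection{Examples}
\begin{ex}
Let $n=2$, $M=M[0,2]\oplus M[1,3]$ and $\be=(1,1)$. Then $\Omega=\{(0,3),(1,2),(2,1)\}$, so (P2) fails. The variety $X$ consists of two lines meeting in a point.
\end{ex}

\begin{ex}
In type $A_2$ let $M=M[0,2]\oplus M[0,1]\oplus M[1,2]^2$ and $\be=(1,1)$. Condition (P3) fails, and $X$ is a line and a plane meeting in a point. Its Poincar\'e polynomial $1+2q+q^2$ is palindromic. So irreducibility cannot be dropped from Theorem~\ref{thm:ADE}(iv) or Theorem~\ref{thm:main}(iii).
\end{ex}

\begin{ex}
In type $A_3$ let $M=M[0,2]^r\oplus M[1,3]^s$, which is not rigid for $r,s\ge1$. A subrepresentation consists of $U^{(1)}\subseteq\C^r$, of $U^{(3)}\subseteq\C^s$, and of a subspace between $U^{(1)}$ and $\C^r\oplus U^{(3)}$. Every nonempty quiver Grassmannian of $M$ is a Grassmann bundle over a product of two Grassmannians.
\end{ex}

\begin{ex}
Let $n=2$ and $M=M[0,5]^2$, with $e_0=2$ and $e_1=3$. The moment graph is the complete bipartite graph on $3+3$ vertices. The subspace $U^{(0)}$ ranges over the quadric cone $\mathcal Q_{2,2}$, and $U^{(1)}$ is a line in the plane $z^{-1}U^{(0)}/zU^{(0)}$. Thus $X$ is a rationally smooth threefold which is singular along a projective line.
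\end{ex}

\end{document}
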